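\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ve{\varepsilon}
\def\zz{\mathbb Z}
\def\<{\langle}
\def\>{\rangle}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title[Algorithms for Kronecker coefficients]{Subexponential and fixed-parameter algorithms for Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the time needed to compute a Kronecker coefficient $g(\la,\mu,\nu)$ in terms of the largest Durfee size~$d$ of the three partitions and the number~$t$ of boxes of~$\nu$ below its first row. Up to a factor polynomial in the binary input size, the time is $\exp O(\min\{\sqrt t,\, d\log 2d\})$, for any number of rows. For partitions with $\ell$ rows, one of them hook-like, this lowers the exponent $\ell^3\log^2\ell$ of Pak and Panova to~$\sqrt\ell$. We also give reductions from 3SAT which match our exponent up to a logarithmic factor for all $d$ and~$t$. They match it up to a constant when $t=O(d^2)$ and when $t$ is unrestricted.
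\end{abstract}

\maketitle

\section{Introduction and main results}\label{s:intro}

The \emph{Kronecker coefficient} $g(\la,\mu,\nu)$ is the multiplicity of the irreducible character $\chi^\nu$ of~$S_n$ in the product $\chi^\la\chi^\mu$. These numbers go back to Murnaghan, and their role in Geometric Complexity Theory has made their computation a subject of its own. Computing them is $\#\mathsf P$-hard~\cite{BI}, and deciding their positivity is $\mathsf{NP}$-hard~\cite{IMW}. One therefore asks which parameters of the three diagrams govern the running time, and at what rate.

Christandl, Doran and Walter~\cite{CDW} gave a polynomial time algorithm for a fixed number of rows (see also~\cite{BVW}). Pak and Panova~\cite{PP} made the dependence explicit. Their main theorem says that if all three partitions have at most $\ell$ parts, each at most~$N$, and $\nu_2\le M$, then $g(\la,\mu,\nu)$ can be computed in time
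\begin{equation}\label{eq:PP}
O(\ell\log N)\,+\,(\ell\log M)^{O(\ell^3\log \ell)}.
\end{equation}
The proof counts three-way contingency tables with Barvinok's algorithm. If one uses instead the recent counting algorithms for integer programs with few equations~\cite{GM,D+}, the second term drops to $\ell^{O(\ell)}(\log M)^{O(1)}$. We regard this as the bound to beat. It is superexponential in~$\ell$ even when $\nu$ is a hook, and it is of no use for diagrams with both a long row and a long column.

We replace the number of rows by the size of the Durfee square, and we obtain a subexponential bound when $\nu$ has few boxes below its first row. For integers $d,t\ge1$, let
$$
\Phi(d,t)\,=\,
\begin{cases}
\sqrt t & \text{if \ } t\le d^2,\\
d\,\log(2t/d^2) & \text{if \ } d^2\le t\le d^3,\\
d\,\log (2d) & \text{if \ } t\ge d^3.
\end{cases}
$$
Throughout, logarithms are binary, time is counted in bit operations, and $\ve>0$ is an arbitrary fixed constant.

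\begin{mainthm}
Let $\la,\mu,\nu\vdash n$ have at most $\ell$ parts, each at most~$N$. Suppose that their Durfee sizes are at most~$d$, and that $n-\nu_1\le t$. Then $g(\la,\mu,\nu)$ can be computed deterministically in time
$$
O(\ell\log N)\,+\,2^{O(\Phi(d,t))}\,\ell^{O(1)}\log^{1+\ve}(2t).
$$
\end{mainthm}

Here are three consequences. First, taking $d=\ell$ and $t=\ell M$ gives the following replacement for~\eqref{eq:PP}.

\begin{cor}\label{c:lM}
If $\la,\mu,\nu$ have at most $\ell$ parts, each at most~$N$, and $\nu_2\le M$, then $g(\la,\mu,\nu)$ can be computed in time
$$
O(\ell\log N)\,+\,
\begin{cases}
2^{O(\sqrt{\ell M})} & \text{if \ } 1\le M\le \ell,\\
(2M/\ell)^{O(\ell)} & \text{if \ } \ell\le M\le \ell^2,\\
(2\ell)^{O(\ell)}\log^{1+\ve}(2M) & \text{if \ } M\ge \ell^2.
\end{cases}
$$
\end{cor}

In the \emph{hook-like} case $M=O(1)$, which is the focus of~\cite{PP}, the second term is $2^{O(\sqrt\ell)}$.

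Second, the problem is fixed-parameter tractable in the Durfee sizes of any two of the partitions, whatever the number of rows.

\begin{cor}\label{c:two}
If $\mu$ and $\nu$ have Durfee sizes at most $a$ and~$b$, and $\la$ is arbitrary, then $g(\la,\mu,\nu)$ can be computed in time $(2ab)^{O(ab)}$ times a fixed polynomial in the input size. This holds even if the partitions are given by their Frobenius coordinates in binary.
\end{cor}

Third, Panova~\cite{Pan} computes $g(\la,\mu,\nu)$ in time $O_k(n^{4k^2+1}\log n)$ when $\chi^\nu(1)\le n^k$. She shows that for large~$n$, either $\nu$ or its conjugate then has at most $4k^2$ boxes below the first row. For these~$n$, the Main Theorem gives time $2^{O(k)}n^{O(1)}$, with a degree independent of~$k$.

Our second theorem shows what a further improvement would entail.

\begin{thm}\label{t:hard}
Given an oracle for $g(\la,\mu,\nu)$, the satisfiability of a $3$-CNF formula with $m$ clauses can be decided deterministically in each of the following ways.
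\begin{enumerate}
\item[(a)] In polynomial time, by queries with $n=m^{O(1)}$, Durfee sizes $O(m)$, and $n-\nu_1=O(m^2)$.
\item[(b)] In polynomial time, by queries with $n=m^{O(1)}$, lengths $O(m^2)$, and $\nu_2\le2$.
\item[(c)] In time $2^{O(m/\log m)}$, by queries with $\log n=m^{O(1)}$, $\ell(\la)\le p^2$ and $\ell(\mu),\ell(\nu)\le p$, where $p^2=O(m/\log m)$.
\end{enumerate}
\end{thm}

In all three cases our algorithm answers a query in time $2^{O(m)}$, so a saving in its exponent passes to 3SAT. For every $d$ and~$t$, part~(a) embeds formulas with about $\min\{d,\sqrt t\}$ clauses. This is within a logarithmic factor of $\Phi(d,t)$, and within a constant factor when $t=O(d^2)$. Part~(b) matches the exponent $\sqrt\ell$ of the hook-like case. Part~(c) accounts for the logarithm in $\ell\log \ell$. For example, an algorithm with time $2^{O(\ell)}(\log N)^{O(1)}$ would solve 3SAT in time $2^{O(m/\log m)}$.

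Under the Exponential Time Hypothesis~\cite{IPZ}, the exponents $\sqrt t$, $\sqrt\ell$ and $\ell\log\ell$ would thus be optimal up to constants. We state Theorem~\ref{t:hard} as an unconditional reduction because a recent preprint~\cite{Ring} announces a refutation of the counting form of that hypothesis, and hence of the hypothesis itself. None of our theorems depends on the outcome. In either event, $\Phi$ cannot be replaced by $\Phi^{1-\delta}$ for a fixed $0<\delta<1$ unless 3SAT can be solved in time $2^{O(m^{1-\delta})}$.

The Main Theorem combines two algorithms. For small~$t$, we put everything that is needed about $\la$ and $\mu$ into one determinant, and expand it by interpolation on few points (Lemma~\ref{l:small}). For large~$t$, we extract coefficients from a rational function in at most $6d$ variables (Lemma~\ref{l:large}).

Sections~\ref{s:def} and~\ref{s:problems} contain the background and the computational problems. The upper bounds are proved in Section~\ref{s:alg}. Parts (a) and~(b) of Theorem~\ref{t:hard} are proved in Section~\ref{s:hook}, and part~(c) in Section~\ref{s:rows}. Section~\ref{s:final} discusses the sources of our methods and the gaps that remain.

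\section{Definitions and background}\label{s:def}

We refer to \cite[Ch.~I]{Mac} and \cite[Ch.~7]{Sta} for the standard facts below.

\subsection{Partitions}
We write $\ell(\la)$ for the length of~$\la$ and $\la'$ for its conjugate. The \emph{Durfee size} $d(\la)$ is the number of~$i$ with $\la_i\ge i$, so $d(\la)\le\sqrt{|\la|}$. The \emph{Frobenius coordinates} $\la=(a\,|\,b)$ are $a_i=\la_i-i$ and $b_i=\la_i'-i$ for $i\le d(\la)$. Let $\delta_k=(k-1,\ldots,1,0)$ and $\Delta(u)=\prod_{i<j}(u_i-u_j)$.

\subsection{Symmetric functions}
Let $\Lambda$ be the algebra of symmetric functions over~$\mathbb Q$, with its usual bases $h_\la,p_\la,s_\la$ and scalar product. We use the Jacobi--Trudi, Giambelli and bialternant formulas:
$$
s_{\la/\al}=\det\bigl(h_{\la_i-\al_j-i+j}\bigr),\qquad
s_{(a|b)}=\det\bigl(s_{(a_i|b_j)}\bigr),\qquad
\Delta(u)\,s_\la(u_1,\ldots,u_k)=\det\bigl(u_j^{\la_i+k-i}\bigr).
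$$
The polynomial $s_\la(u)$ has nonnegative coefficients. A monomial occurs in it if and only if its sorted exponent vector is dominated by~$\la$.

The Kronecker product $s_\la*s_\mu=\sum_\nu g(\la,\mu,\nu)s_\nu$ satisfies $p_\tau*f=\<p_\tau,f\>\,p_\tau$, and $g$ is symmetric in its three arguments. For $\la,\mu\vdash n$ and $\eta\vdash r$, Littlewood's identity~\cite{Lit} gives
\begin{equation}\label{eq:Lit}
\<s_\la*s_\mu,\;h_{n-r}\,s_\eta\>\,=\,\sum_{\al\vdash n-r}\<s_{\la/\al}*s_{\mu/\al},\;s_\eta\>.
\end{equation}

\subsection{Specializations}
A \emph{specialization} $X$ is a homomorphism $f\mapsto f[X]$ from $\Lambda$ to a commutative $\mathbb Q$-algebra. The product $XY$ is defined by $p_j[XY]=p_j[X]\,p_j[Y]$. Then
\begin{equation}\label{eq:Cauchy}
s_\la[YZ]=\sum_{\mu,\nu}g(\la,\mu,\nu)\,s_\mu[Y]s_\nu[Z],\qquad
h_r[XYZ]=\sum_{\la,\mu,\nu\vdash r}g(\la,\mu,\nu)\,s_\la[X]s_\mu[Y]s_\nu[Z].
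\end{equation}
For finite lists $U$ and $V$, define $U\ominus V$ by $p_j[U\ominus V]=\sum_{u\in U}u^j-\sum_{v\in V}v^j$. Equivalently,
\begin{equation}\label{eq:H}
\sum_{r\ge0}h_r[U\ominus V]\,z^r\,=\,\prod_{v\in V}(1-vz)\Big/\prod_{u\in U}(1-uz).
\end{equation}
A product of such specializations is again of this form, by the distributive law. We have $s_\la[\varnothing\ominus V]=(-1)^{|\la|}s_{\la'}(V)$, and for a hook $(a\,|\,b)$ we have
\begin{equation}\label{eq:hook}
s_{(a|b)}[u\ominus uw]\,=\,(-1)^b\,u^{a+b+1}w^b\,(1-w).
\end{equation}

\begin{thm}[Berele--Regev \cite{BR}]\label{t:BR}
Let $U$ and $V$ be disjoint lists of $k$ variables each. Then $s_\be[U\ominus V]=0$ if $d(\be)>k$, and the polynomials $s_\be[U\ominus V]$ with $d(\be)\le k$ are linearly independent.
\end{thm}

\subsection{Coefficients of rational functions}
The following halving method is known; see \cite{BM} for one variable and \cite{D+} for several. We include the proof to keep track of the bit complexity.

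\begin{lemma}\label{l:rat}
Let $P$ and $Q$ be products of at most $D$ factors $1-\mathfrak m$ each, where the $\mathfrak m$ are nonconstant squarefree monomials in $x_1,\ldots,x_r$. For $b\in\{0,\ldots,n\}^r$, the coefficient $[x^b]\,P/Q$ can be computed in time $(D+1)^{O(r)}\log^{1+\ve}(2n)$.
\end{lemma}

\begin{proof}
Replace every factor $1-\mathfrak m$ of~$Q$ by $1+\mathfrak m$ to obtain $Q^+$, so that $QQ^+=Q(x_1^2,\ldots,x_r^2)$. For $e\in\{0,1\}^r$ and a polynomial~$f$, let $T_ef=\sum_c\bigl([x^{2c+e}]fQ^+\bigr)x^c$. Then
$$
[x^{2c+e}]\,f/Q\,=\,[x^c]\,(T_ef)/Q\qquad\text{and}\qquad [x^0]\,f/Q\,=\,f(0).
$$
The operator $T_e$ preserves the space of polynomials of degree at most~$D$ in each variable. On this space it is a matrix of order $(D+1)^r$ with entries in $\{0,\ldots,2^D\}$. We need the product of $O(\log 2n)$ such matrices, one for each binary digit of~$b$. A product of $k$ of them has entries with $k\,(Dr)^{O(1)}$ bits. Multiplying along a balanced binary tree, with fast integer multiplication, gives the bound.
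\end{proof}

\section{Complexity problems}\label{s:problems}

\subsection{Computing Kronecker coefficients}
As in \cite{PP}, the input consists of the parts of $\la,\mu,\nu$ in binary, and $N\ge2$. The bounds $d$ and $t$ in the Main Theorem are supplied with the input. One may of course use their exact values.

\subsection{Exact cover}\label{ss:cover}
All our reductions start from the following problem.

\medskip
\noindent\textsc{Sparse exact cover:}

\noindent\textbf{Input:} Equations $\sum_{i\in A_e}x_i=1$, numbered $e=1,2,\ldots$, in unknowns $x_1,\ldots,x_m$. Here $1\le|A_e|\le3$, and each unknown occurs in one, two or three equations.

\noindent\textbf{Decide:} whether there is a solution in $\{0,1\}^m$.
\medskip

We call such an input a \emph{cover system}. It has at most $3m$ equations.

Recall the standard translation of a $3$-CNF formula into a cover system of linear size. A clause $a\vee b\vee c$ holds if and only if the equations
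$$
\bar a+y_1+y_2\,=\,b+y_2+y_3\,=\,\bar c+y_3+y_4\,=\,1
$$
are solvable in new Boolean unknowns $y_1,\ldots,y_4$. A variable with $k$ occurrences is replaced by unknowns $x_1,\ldots,x_{2k}$ subject to $x_j+x_{j+1}=1$. These supply a separate copy of the variable, or of its negation, for each occurrence. It therefore suffices to prove Theorem~\ref{t:hard} for cover systems with $m$ unknowns.

\section{The algorithms and the proof of the Main Theorem}\label{s:alg}

In this section $\la,\mu,\nu\vdash n$ have at most $\ell$ parts, $\nu=(\nu_1,\pi)$, and $t\ge|\pi|$. Put $\hat\la=\la+\delta_\ell$ and $\hat\mu=\mu+\delta_\ell$.

\subsection{The Reduction Lemma}
Define $K_r\in\Lambda\otimes\Lambda$ and integers $c_{\be\ga}$ by
$$
K_r\,=\sum_{\al\vdash n-r}s_{\la/\al}\otimes s_{\mu/\al}\,=\sum_{\be,\ga\vdash r}c_{\be\ga}\;s_\be\otimes s_\ga\,.
$$
Note that $c_{\be\ga}=0$ unless $\be\subseteq\la$ and $\ga\subseteq\mu$. Let $\mathsf K$ be the $\ell\times\ell$ matrix with entries
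$$
\mathsf K_{ij}\,=\,\sum h_a\otimes h_b\,,\qquad\text{summed over \ $0\le a,b\le t$ \ such that \ $\hat\la_i-a=\hat\mu_j-b\ge0$.}
$$

\begin{lemma}\label{l:det}
For $r\le t$, the component of $\det\mathsf K$ of bidegree $(r,r)$ is~$K_r$. Moreover,
\begin{equation}\label{eq:row}
g(\la,\mu,\nu)\,=\,\sum_\eta(-1)^{|\pi/\eta|}\sum_{\be,\ga\vdash|\eta|}c_{\be\ga}\;g(\be,\ga,\eta),
\end{equation}
where $\eta$ runs over the partitions such that $\pi/\eta$ is a vertical strip.
\end{lemma}

\begin{proof}
Without the restriction $a,b\le t$, the matrix $\mathsf K$ would be the product of $(h_{\hat\la_i-c}\otimes1)_{i,c}$ and the transpose of $(1\otimes h_{\hat\mu_j-c})_{j,c}$, where $c\ge0$. By Jacobi--Trudi, the minors of these two matrices in the columns $\al+\delta_\ell$ are $s_{\la/\al}\otimes 1$ and $1\otimes s_{\mu/\al}$. By Cauchy--Binet, the determinant would be $\sum_rK_r$. The restriction only removes terms of degree greater than~$t$ in one of the tensor factors. This proves the first claim.

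Expanding the Jacobi--Trudi determinant of $s_\nu$ along its first row gives
$$
s_\nu\,=\,\sum_{j\ge0}(-1)^jh_{\nu_1+j}\,s_{\pi/(1^j)}\,=\,\sum_\eta(-1)^{|\pi/\eta|}\,h_{n-|\eta|}\,s_\eta\,.
$$
Now \eqref{eq:row} follows from \eqref{eq:Lit}.
\end{proof}

The next statement is a version of the Reduction Lemma of~\cite{PP}. The determinant gives a short proof.

\begin{lemma}[Reduction Lemma]\label{l:red}
Let $t=|\pi|$. In time $O(\ell\log(\ell N))$ one can either conclude that $g(\la,\mu,\nu)=0$, or find partitions $\tilde\la\subseteq\la$, $\tilde\mu\subseteq\mu$, $\tilde\nu\subseteq\nu$ of a common size $\tilde n\le2\ell^2(2t+\ell)$, such that $\tilde\nu=(\tilde n-t,\pi)$ and $g(\tilde\la,\tilde\mu,\tilde\nu)=g(\la,\mu,\nu)$.
\end{lemma}

\begin{proof}
Mark the points $0$, $\hat\la_i$ and $\hat\mu_j$ on the number line, by merging two sorted lists. Keeping $0$ fixed, shorten to $2t+\ell$ every longer gap between consecutive marks. The new positions are $\tilde\la+\delta_\ell$ and $\tilde\mu+\delta_\ell$, for some partitions $\tilde\la\subseteq\la$ and $\tilde\mu\subseteq\mu$ with parts at most $2\ell(2t+\ell)$.

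Distances at most $t$ between marks are unchanged, and distances greater than $t$ remain greater than~$t$. Hence the pairs $(\la,\mu)$ and $(\tilde\la,\tilde\mu)$ define the same matrix~$\mathsf K$. Every term of $\det\mathsf K$ has a bidegree $(r,r')$ with $r-r'=|\tilde\la|-|\tilde\mu|$. So if $|\tilde\la|\ne|\tilde\mu|$, then $K_r=0$ for all $r\le t$, and $g(\la,\mu,\nu)=0$ by~\eqref{eq:row}.

Otherwise, let $\tilde n$ be the common size. If some gap was shortened, then $\tilde n\ge\max\{\tilde\la_1,\tilde\mu_1\}\ge2t$. Thus $\tilde\nu$ is a partition in all cases, and Lemma~\ref{l:det} gives the same value for both Kronecker coefficients.
\end{proof}

\subsection{Few boxes below the first row}
We cannot afford to expand $\det \mathsf K$ term by term, or to list the partitions $\al$ in the definition of~$K_r$. We can, however, evaluate the determinant at any numerical specialization.

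\begin{lemma}\label{l:small}
Suppose that $\la,\mu,\nu$ have Durfee sizes at most~$d$, and that $d,t\ge1$. Let $k=\min\{d,\lfloor\sqrt t\rfloor\}$. Then $g(\la,\mu,\nu)$ can be computed in time $(2t/k^2)^{O(k)}(\ell\log 2n)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $D=t+\binom k2$. Let $\mathcal N$ be the set of strictly decreasing vectors in $\zz_{\ge0}^k$ with sum at most~$D$, and put $J=|\mathcal N|$. Since $D+k\le t+k^2\le 2t$ and $k!\ge(k/e)^k$, we have
$$
t\,<\,J\,\le\,\frac1{k!}\binom{D+k}{k}\,\le\,\frac{(2t)^k}{(k!)^2}\,\le\,\Bigl(\frac{2e^2t}{k^2}\Bigr)^k.
$$
So it suffices to work in time polynomial in $J$, $\ell$ and $\log 2n$.

We claim that a symmetric polynomial $f$ in $k$ variables, of degree at most~$t$, is zero if it vanishes on~$\mathcal N$. Indeed, $\Delta f$ has degree at most~$D$. By antisymmetry, it vanishes at every point of $\zz_{\ge0}^k$ with sum at most~$D$. Evaluation at these points is unitriangular in the basis $\prod_i\binom{u_i}{a_i}$, $\sum a_i\le D$. Hence $\Delta f=0$.

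For $r\le t$, let $\mathcal H_r=\{\be\vdash r: d(\be)\le k\}$. Consider the matrix $\bigl(s_\be[X]\bigr)$, with rows indexed by the $J^2$ specializations $X=U\ominus V$, where $U,V\in\mathcal N$, and columns indexed by $\be\in\mathcal H_r$. Its columns are linearly independent. To see this, apply the claim to a linear relation, first in~$U$ and then in~$V$, and use Theorem~\ref{t:BR}. In particular $|\mathcal H_r|\le J^2$.

We list the sets $\mathcal H_r$ by adding one box at a time. We compute the integers $s_\be[X]$, which have $t^{O(1)}$ bits, from \eqref{eq:H} and the Jacobi--Trudi formula. Gaussian elimination then gives a rational left inverse $(W_{\be X})$ of the matrix. All this takes time $J^{O(1)}$.

Every partition $\be$, $\ga$ or $\eta$ which contributes to \eqref{eq:row} has some size $r\le t$, and is contained in $\la$, $\mu$ or~$\nu$, respectively. It therefore lies in $\mathcal H_r$. Likewise, by Theorem~\ref{t:BR}, only members of $\mathcal H_r$ contribute to the expansion \eqref{eq:Cauchy} of $h_r[XYZ]$ at our specializations. Thus, for $\be,\ga,\eta\in\mathcal H_r$,
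$$
c_{\be\ga}=\sum_{X,Y}W_{\be X}W_{\ga Y}\,K_r[X,Y],\qquad
g(\be,\ga,\eta)=\sum_{X,Y,Z}W_{\be X}W_{\ga Y}W_{\eta Z}\,h_r[XYZ].
$$
Here $K_r[X,Y]$ is the result of applying $X$ and $Y$ to the two tensor factors.

The number $h_r[XYZ]$ is computed from \eqref{eq:H}, with two lists of $4k^3$ integers. To compute $K_r[X,Y]$, substitute $z^ah_a[X]\,h_b[Y]$ for $h_a\otimes h_b$ in~$\mathsf K$. The two degrees of every term of $\det\mathsf K$ are equal, so by Lemma~\ref{l:det} the coefficient of $z^r$ in the resulting determinant is $K_r[X,Y]$. This is an $\ell\times\ell$ determinant over $\zz[z]$ with entries of bit size $t^{O(1)}$, and it is computed in polynomial time. Finally, \eqref{eq:row} has at most $(t+1)J^6$ nonzero terms.
\end{proof}

\subsection{Small Durfee squares}

\begin{lemma}\label{l:large}
Suppose that $\la,\mu,\nu\vdash n$ have Durfee sizes at most~$d$ and are given by their Frobenius coordinates. Then $g(\la,\mu,\nu)$ can be computed in time $(2d)^{O(d)}\log^{1+\ve}(2n)$.
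\end{lemma}

\begin{proof}
Let $\la=(a\,|\,b)$ and $k=d(\la)$. Put $X=(u_1,\ldots,u_k)\ominus(u_1w_1,\ldots,u_kw_k)$, where the $u_i$ and $w_i$ are variables. The Cauchy kernel $\sum_\theta s_\theta[X]\,s_\theta=\exp\sum_jp_j[X]\,p_j/j$ factors over~$i$. By \eqref{eq:hook} and Theorem~\ref{t:BR}, it equals
$$
\prod_{i=1}^k\Bigl(1+(1-w_i)\sum_{x,y\ge0}(-1)^y\,u_i^{x+y+1}w_i^y\,s_{(x|y)}\Bigr).
$$
Define a linear functional on power series in $u,w$ by
$$
\mathcal L_\la(f)\,=\,(-1)^{b_1+\ldots+b_k}\sum_{\sigma\in S_k}\sgn(\sigma)\,\Bigl[\,\prod_{i=1}^k u_i^{a_i+b_{\sigma(i)}+1}w_i^{b_{\sigma(i)}}\Bigr]\,\frac{f}{\prod_i(1-w_i)}\,.
$$
By Giambelli's formula, $\mathcal L_\la$ sends the Cauchy kernel to~$s_\la$. In other words, $\mathcal L_\la(s_\theta[X])$ is $1$ for $\theta=\la$, and $0$ otherwise.

Define $Y,\mathcal L_\mu$ and $Z,\mathcal L_\nu$ in the same way, in new variables. By \eqref{eq:Cauchy},
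$$
g(\la,\mu,\nu)\,=\,\mathcal L_\la\,\mathcal L_\mu\,\mathcal L_\nu\Bigl(\sum_{r\ge0}h_r[XYZ]\Bigr).
$$
We have $XYZ=U\ominus V$, where $U$ and $V$ each consist of at most $4d^3$ nonconstant squarefree monomials in at most $6d$ variables. By \eqref{eq:H}, the right side is a signed sum of at most $(d!)^3$ coefficients of a quotient $P/Q$ as in Lemma~\ref{l:rat}, with $D=4d^3+3d$. All exponents are at most~$n$, and the result follows from that lemma.
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of the Main Theorem]
Apply Lemma~\ref{l:red}. It does not increase the Durfee sizes and does not change~$\pi$, so we may assume that $n\le2\ell^2(2t+\ell)$.

If $t\le d^2$, use Lemma~\ref{l:small}. Here $k=\lfloor\sqrt t\rfloor$ and $t/k^2\le4$, so $(2t/k^2)^{O(k)}=2^{O(\sqrt t)}$. If $d^2\le t\le d^3$, use the same lemma, now with $k=d$. In both cases the powers of $\log 2t$ are absorbed by $2^{O(\Phi(d,t))}$. If $t\ge d^3$, compute the Frobenius coordinates and use Lemma~\ref{l:large}.
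\end{proof}

\begin{proof}[Proof of Corollaries~\ref{c:lM} and~\ref{c:two}]
For Corollary~\ref{c:lM}, take $d=\ell$ and $t=\ell M$. The exponential term absorbs the factor $\ell^{O(1)}$, and also the logarithm when $M\le\ell^2$.

For Corollary~\ref{c:two}, we use the well known fact that $g(\la,\mu,\nu)=0$ when $d(\la)>2ab$. Indeed, let $Y$ be a difference of two lists of $a$ variables, and $Z$ a difference of two lists of $b$ variables. Then $YZ$ is a difference of two lists of length $2ab$, so $s_\la[YZ]=0$. The fact now follows from \eqref{eq:Cauchy} and the independence in Theorem~\ref{t:BR}. When $d(\la)\le2ab$, apply Lemma~\ref{l:large} with $d=2ab$.
\end{proof}

\section{Hardness for hook-like shapes}\label{s:hook}

We first encode a cover system in the values of a skew character. We then recover these values from Kronecker coefficients. Recall that a product of skew Schur functions is again a skew Schur function, obtained by placing the shapes corner to corner.

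\begin{lemma}\label{l:pack}
From a cover system with $m$ unknowns, one can construct in polynomial time a skew shape $G$ with $r=O(m)$ rows and $t=O(m^2)$ boxes, and a list of partitions $\rho\vdash t$ into $r$ odd parts, with the following property. The system is solvable if and only if $\<s_G,p_\rho\>\ne0$ for some $\rho$ in the list.
\end{lemma}

\begin{proof}
For $i\ge1$, $e\ge0$ and $0\le j\le3$, put
$$
X_{i,j}=h_{16i+4j+1}\qquad\text{and}\qquad Y_{e,j}=h_{16e+4j+3}.
$$
The subscripts on the right are odd and pairwise distinct. If $x_i$ occurs in the equations $e_1,\ldots,e_k$, where $k=k_i$, let
$$
f_i\,=\,\bigl(X_{i,k}Y_{0,0}-X_{i,0}Y_{0,k}\bigr)\,\prod_{j=1}^k\bigl(X_{i,j-1}Y_{e_j,1}-X_{i,j}Y_{e_j,0}\bigr).
$$
Up to sign, each factor has the form $h_ah_b-h_{a'}h_{b'}$, with $a'>a\ge b>b'$ and $a+b=a'+b'$. This is the Schur function of the two-row skew shape $(a'-1,b)/(a'-a-1)$. Hence $f_1\cdots f_m=\pm s_G$ for a skew shape $G$ with $r=2\sum_i(k_i+1)$ rows, each of length $O(m)$.

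For nonnegative integers $c_0,\ldots,c_3$ with sum~$m$, define $\rho$ by
$$
h_\rho\,=\,\prod_{i=1}^m\prod_{j=0}^{k_i}X_{i,j}\,\cdot\,\prod_{e\ge1}Y_{e,0}\,Y_{e,1}^{|A_e|-1}\,\cdot\,\prod_{k=0}^3Y_{0,k}^{c_k}.
$$
It has $r$ parts. Our list consists of those $\rho$ whose size is $t=|G|$. If $\tau$ also has $r$ parts, then $\<h_\tau,p_\rho\>$ is nonzero exactly when $\tau=\rho$. So $\<s_G,p_\rho\>\ne0$ if and only if $h_\rho$ has a nonzero coefficient in $f_1\cdots f_m$.

View the factors of $f_i$ as the edges of a cycle on the vertices $X_{i,0},\ldots,X_{i,k_i}$. A term of $f_i$ contains every vertex once only if it uses the first summand of every factor, or the second summand of every factor. Record these two choices as $x_i=0$ and $x_i=1$. In the resulting term of $f_1\cdots f_m$, the exponent of $Y_{e,0}$ for $e\ge1$ is $\sum_{i\in A_e}x_i$. Thus the terms equal to $\pm h_\rho$ correspond to the solutions of the system in which, for $k=1,2,3$, exactly $c_k$ unknowns have $x_i=1$ and $k_i=k$. All these terms have the sign $(-1)^{2c_1+3c_2+4c_3}$, so they do not cancel.
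\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hard}, parts {\rm (a)} and {\rm (b)}]
Fix $G$ and $\rho$ as in Lemma~\ref{l:pack}. We must decide whether $\<s_G,p_\rho\>=0$.

Let $F$ be another skew shape with $t$ boxes, to be chosen below. Delete the empty rows and columns of $F$ and~$G$. Place the two shapes corner to corner, starting in the second row, so that together they form a skew shape $\theta/\al$ with $\theta_1=\al_1=2t$. Then $\la=\al\cup F$ and $\mu=\al\cup G$ are partitions of some $n=O(t^2)$, and $\la\cap\mu=\al$ has $n-t$ boxes. Hence $K_j=0$ for $j<t$, and $K_t=s_F\otimes s_G$. By \eqref{eq:row},
$$
g_\pi\,:=\,g\bigl(\la,\mu,(n-t,\pi)\bigr)\,=\,\<s_F*s_G,\,s_\pi\>\qquad\text{for all }\pi\vdash t.
$$
Write $s_F=\sum_\tau a_\tau p_\tau$. For every specialization~$Z$ we obtain
\begin{equation}\label{eq:jet}
\sum_{\pi\vdash t}g_\pi\,s_\pi[Z]\,=\,\sum_{\tau\vdash t}a_\tau\,\<s_G,p_\tau\>\,p_\tau[Z].
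\end{equation}

We take $F$ to be a disjoint union of border strips of sizes $\rho_1,\ldots,\rho_r$. By the Murnaghan--Nakayama rule, $a_\rho=\pm1/(\rho_1\cdots\rho_r)$, and every other $\tau$ with $a_\tau\ne0$ has more than $r$ parts. We will choose the strips and $Z$ so that
\begin{equation}\label{eq:cond}
p_j[Z]=1-q^j\quad\text{for every part $j$ of every $\tau$ with $a_\tau\ne0$.}
\end{equation}
Then \eqref{eq:jet} is a polynomial in $q$ divisible by $(1-q)^r$, and the value of the quotient at $q=1$ is $\pm\<s_G,p_\rho\>$.

For (a), let the strips be single rows and let $Z=1\ominus q$. Then \eqref{eq:cond} holds, and only the $t$ hooks~$\pi$ contribute to \eqref{eq:jet}. The partitions $\la$ and $\mu$ have at most $2r+1=O(m)$ rows. The partition $\nu=(n-t,\pi)$ has Durfee size at most~$2$, and $n-\nu_1=t=O(m^2)$.

For (b), use the zigzag $\delta_{k+1}/\delta_{k-1}$ as the strip of odd size $2k-1$. All hook lengths of a staircase are odd, so its Schur function is a polynomial in $p_1,p_3,p_5,\ldots$ Skewing acts by differential operators in the~$p_j$, so the same is true of a zigzag, and of~$s_F$. Let $Z=\varnothing\ominus(-1,q)$. Then $p_j[Z]=1-q^j$ for odd~$j$, which gives \eqref{eq:cond}. Since $s_\pi[Z]=\pm s_{\pi'}(-1,q)$, only the $O(t)$ partitions with $\pi_1\le2$ contribute to \eqref{eq:jet}. Thus $\nu_2\le2$, and all three partitions have at most $2t+1=O(m^2)$ rows.

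In both cases the left side of \eqref{eq:jet} is computed in polynomial time from the stated queries.
\end{proof}

\section{Hardness for partitions with few rows}\label{s:rows}

To prove part (c), each row of $\la$ must carry about $\log m$ Boolean unknowns. We store them in the permutations that appear in the bialternant formula for~$s_\la$.

Call a finite set $S\subset\zz_{\ge0}$ an \emph{addition chain} if $0,1\in S$ and every other element of~$S$ is a sum of two positive elements of~$S$, possibly equal. An \emph{ordering problem} consists of an addition chain~$S$, a nonempty set $V\subseteq S+S$, and a system of linear equations over~$\zz$ in $|V|$ unknowns. A \emph{solution} is an ordering of~$V$ which satisfies the equations. The problem is \emph{coherent} if the number of inversions has the same parity for all solutions.

\subsection{From orderings to Kronecker coefficients}

\begin{lemma}\label{l:order}
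Whether a coherent ordering problem of bit size~$b$, with $|S|=p$, has a solution can be decided in time $p^{O(p)}b^{O(1)}$, using Kronecker coefficients with $\ell(\la)\le p^2$, $\ell(\mu),\ell(\nu)\le p$ and $\log n=b^{O(1)}$.
\end{lemma}

\begin{proof}
Put $\ell=p^2$ and $\sigma=\max(S+S)$. Call $(j,k)\in S\times S$ a \emph{cell} of \emph{level} $j+k$. For $v\in S+S$, let $n_v\le p$ be the number of cells of level~$v$. A \emph{level word} is a sequence $x=(x_1,\ldots,x_\ell)$ in which each $v$ occurs $n_v$ times. Remove one copy of each element of~$V$ from the multiset of levels, and let $v_1,\ldots,v_f$ be the remaining ones, where $f=\ell-|V|$.

\smallskip\noindent\emph{Step 1: the partition $\la$.}
Name the unknowns $x_{f+1},\ldots,x_\ell$. Multiplying the equations by successive powers of a large integer and adding them, we obtain one equation $\sum_{i>f}w_ix_i=T$ satisfied by the same orderings of~$V$. The sum of the unknowns is fixed, so we can add a constant to all $w_i$, adjust~$T$, and assume $w_i\ge0$.

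If two of the $w_i$ are equal, then swapping the two unknowns changes the parity of a solution, so by coherence there is no solution. Otherwise, renumber the unknowns so that $w_{f+1}>\ldots>w_\ell$. This preserves coherence. Let $W=\sum w_i$. We may assume $0\le T\le\sigma W$. Put
$$
R=20\,\ell\sigma(W+1),\qquad L=(R^f,\ldots,R^2,R,\,w_{f+1},\ldots,w_\ell),\qquad \la=L-\delta_\ell.
$$
Call a level word \emph{good} if
\begin{equation}\label{eq:good}
\sum_{i=1}^\ell x_iL_i\,=\,\sum_{i\le f}v_iL_i\,+\,T.
\end{equation}
Comparing digits in base~$R$, we see that the good words consist of $v_1,\ldots,v_f$ followed by a solution. In particular, the number $\operatorname{inv}(x)$ of inversions has the same parity for all good words.

\smallskip\noindent\emph{Step 2: a polynomial whose coefficients we can compute.}
Take variables $y_j,z_j$ for $j\in S$, and put $u_{jk}=y_jz_k$. Order the cells by increasing level, and let $u^{(v)}$ be the list of the $u_{jk}$ of level~$v$. For a level word~$x$, define a partition $\kappa(x,v)$ so that $\kappa(x,v)+\delta_{n_v}$ lists the $L_i$ with $x_i=v$. The bialternant formula, with the Laplace expansion along the levels, gives
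\begin{equation}\label{eq:Laplace}
\Theta\,:=\,\frac{\Delta(u)\,s_\la(u)}{\prod_v\Delta(u^{(v)})}\,=\,\sum_{x}(-1)^{\operatorname{inv}(x)}\prod_v s_{\kappa(x,v)}\bigl(u^{(v)}\bigr),
\end{equation}
where $x$ runs over all level words.

The quotient $\Delta(u)/\prod_v\Delta(u^{(v)})$ is the product of the differences of the $u_{jk}$ over all pairs of cells of distinct levels. These include $z_0(y_j-y_{j'})$ and $y_0(z_j-z_{j'})$ for all $j<j'$. Hence
$$
\Theta\,=\,Q\cdot\Delta(y)\Delta(z)\,s_\la(u),
$$
where $Q$ is an explicit product of binomials and monomials, of degree at most $\ell^2$ in each of the $2p$ variables. We can expand $Q$ in time $p^{O(p)}$.

By \eqref{eq:Cauchy} and the bialternant formula, the coefficient of $y^\al z^\be$ in $\Delta(y)\Delta(z)s_\la(u)$ is $\pm g(\la,\mu,\nu)$, with a known sign, if $\al$ and $\be$ are rearrangements of $\mu+\delta_p$ and $\nu+\delta_p$ for some $\mu,\nu\vdash|\la|$. Otherwise it is zero. So any one coefficient of $\Theta$ can be computed with $p^{O(p)}$ queries of the required kind.

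\smallskip\noindent\emph{Step 3: the choice of the coefficient.}
For an integer matrix $E$ indexed by the cells, write $u^E=\prod u_{jk}^{E_{jk}}$. Choose $E^0$ so that, for each~$v$, its entries of level~$v$ differ by at most one and have the sum
$$
\sum_{i\le f:\;v_i=v}L_i\,-\,\binom{n_v}2 .
$$
Let $\mathfrak m=u^{E^0}(y_0z_0)^W(y_1/y_0)^T$. We claim that $[\mathfrak m]\,\Theta\ne0$ if and only if there is a solution.

Give $y_j$ and $z_j$ the weight~$j$. The summand of $x$ in \eqref{eq:Laplace} is homogeneous of weight $\sum_i x_iL_i-\sum_v v\binom{n_v}2$. This is the weight of $\mathfrak m$ exactly when \eqref{eq:good} holds. So only good words contribute to $[\mathfrak m]\,\Theta$, and their contributions cannot cancel. It remains to show that $\mathfrak m$ occurs in the summand of each good word.

\smallskip\noindent\emph{Step 4: good words contribute.}
Let $I_{jk}$ denote the matrix units. Put $Y_0=I_{00}$ and $Y_1=I_{10}$. Since $S$ is an addition chain, every $v\ge2$ in $S+S$ equals $j+k$ for some positive $j,k\in S$. Fix such a pair and put
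$$
Y_v\,=\,I_{jk}+(Y_j-I_{j0})+(Y_k-I_{0k}).
$$
The following properties hold by induction. We have $u^{Y_v}=y_0z_0(y_1/y_0)^v$. The entries of $Y_v$ sum to~$1$ on level~$v$, and to~$0$ on every other level. Their absolute values sum to at most $\max\{1,4v-3\}\le4\sigma$.

For a good word $x$, let $E=E^0+\sum_{i>f}w_iY_{x_i}$. Then $u^E=\mathfrak m$, and the entries of $E$ of level~$v$ sum to $|\kappa|$, where $\kappa=\kappa(x,v)$. We check that these entries are the exponents of a monomial of $s_\kappa(u^{(v)})$. This is clear if $n_v=1$.

If $n_v\ge2$, then $v$ occurs among $v_1,\ldots,v_f$. So the largest $L_i$ with $x_i=v$ is some $L^*\ge R$, and $\kappa_2\le L^*/R+W$. By the choice of~$R$, each entry of $E$ of level $v$ is at least
$$
L^*/p-p-4\sigma W\;\ge\;L^*/R+W\;\ge\;\kappa_2.
$$
Hence, for each $a<n_v$, the $a$ smallest entries sum to at least the last $a$ of the $n_v$ parts of~$\kappa$. The sorted entries are therefore dominated by~$\kappa$, as required.
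\end{proof}

\subsection{From cover systems to orderings}

\begin{lemma}\label{l:compress}
From a cover system with $m$ unknowns, one can construct in time $2^{O(m/\log m)}$ a list of coherent ordering problems, each of bit size $m^{O(1)}$ and with $|S|^2=O(m/\log m)$. The system is solvable if and only if one of these problems has a solution.
\end{lemma}

\begin{proof}
We may assume that $m$ is large. Let $B=\lfloor\frac14\log m\rfloor$ and $q=2^B$. Let $H$ be the least multiple of $q$ with $H\ge m/B^3$, so that $H=O(m/B^3)$.

\smallskip\noindent\emph{Step 1: grouping the unknowns into words.}
Distribute the equations among $B$ \emph{lanes}, with $O(m/B)$ equations in each. The \emph{type} of an unknown is the set of lanes of the equations containing it. Split the unknowns of each type into \emph{packets} of size~$H$. Fill up the last packet of each type with dummy unknowns, which occur in no equation.

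A lane belongs to at most $B^2$ types, and to the types of $O(m/B)$ original unknowns. So it belongs to the types of $O(B^2)$ packets. A type has at most three lanes, so we can greedily color the packets with $O(B^2)$ colors in such a way that packets of the same color have disjoint types. Each color then has at most $B$ packets. Add dummy packets of empty type until it has exactly~$B$.

Split the unknowns of each color into $H$ \emph{words}, each with one unknown from each of the $B$ packets. Split these words into $H/q$ \emph{blocks} of $q$ words. There are $O(B^2H)=O(m/B)$ words in all, and a Boolean assignment gives each word a value in $\{0,1\}^B$.

\smallskip\noindent\emph{Step 2: making the values in a block distinct.}
A \emph{mask} is a $q$-tuple of elements of $\{0,1\}^B$. It \emph{separates} another such tuple if their sum modulo~$2$ has $q$ distinct entries. Every tuple is separated by a fraction $q!/q^q\ge e^{-q}$ of all masks. So the greedy algorithm finds, in time $q^{O(q)}$, a family of at most $e^qq\ln q+1$ masks such that every tuple is separated by one of them.

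We will produce one ordering problem for each way of choosing a mask from this family for every block. There are $2^{O(m/B)}$ choices. Fix one, and substitute $1-x_i$ for $x_i$ wherever the mask has a~$1$. The equations become $f_e(x)=0$, where the affine forms $f_e$ take values in $\{-1,0,1,2\}$ at Boolean points. The original system is solvable if and only if, for some choice of masks, the new system has a solution in which the $q$ words of each block take all $q$ values.

\smallskip\noindent\emph{Step 3: one integer for each word.}
By Bertrand's postulate, there are distinct primes $P_1,\ldots,P_B$ in $(3^B,6^B]$. Let $P=2^{O(B^2)}$ be their product. For the $a$-th packet of color~$c$, let $\xi_{c,a}\in[4^aP,\,4^aP+P)$ be the integer which is $1$ modulo $P_j$ if lane $j$ is in the type of the packet, and $0$ modulo $P_j$ otherwise. The $q$ subset sums of $\xi_{c,1},\ldots,\xi_{c,B}$ are distinct. Call their set~$D_c$.

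Encode the value of a word $\omega$ of color~$c$ by the corresponding subset sum $X_\omega\in D_c$. Since packets of one color have disjoint types,
$$
X_\omega\equiv x_i \pmod{P_j}\qquad\text{if $x_i$ lies in $\omega$ and occurs in an equation of lane $j$.}
$$
Obtain $\hat f_e$ from $f_e$ by replacing each $x_i$ with the integer $X_\omega$ of its word. Split the equations into $O(m/B^2)$ batches, each with at most $B$ equations $e(j,1),e(j,2),\ldots$ from each lane~$j$. For each batch, form
$$
\Psi\,=\,\sum_{j=1}^B\frac P{P_j}\sum_{a}3^{a-1}\hat f_{e(j,a)}.
$$
Then $P$ divides $\Psi$ if and only if $P_j$ divides $\sum_a3^{a-1}f_{e(j,a)}(x)$ for every~$j$. The latter sum is smaller than $P_j$ in absolute value. By reduction modulo~$3$, it is zero only if all its terms are zero. So $P$ divides $\Psi$ exactly when all equations of the batch hold.

Fix an integer $\Gamma=2^{O(B^2)}$ which bounds $|\Psi|$ for all Boolean assignments. Then $P$ divides $\Psi$ if and only if
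\begin{equation}\label{eq:digits}
\Psi\,=\,P\,\Bigl(\sum_{0\le a<k}(q/2)^az_a\,-\,\Gamma\Bigr)
\end{equation}
for some integers~$z_a$. For a suitable $k=O(B)$, these \emph{digits} can always be taken in $[0,q/2)$. All batches together need $O(m/B)$ digits.

\smallskip\noindent\emph{Step 4: storing the digits.}
Introduce extra blocks of $q$ integer unknowns, each block required to be an ordering of $\{0,\ldots,q-1\}$. In each extra block, fix $q/8$ disjoint pairs $(X,X')$, and use each difference $X-X'-1$ as a digit in~\eqref{eq:digits}. Any prescribed digits in $[0,q/2)$ can be realized one at a time. Indeed, at least $q/2$ pairs of values give the next digit, fewer than $q/4$ values are already used, and each used value excludes at most two pairs.

We need $O(m/(Bq))$ extra blocks. Adding unused ones if necessary, arrange them in $O(B^2)$ new colors of $H/q$ blocks each, and put $D_c=\{0,\ldots,q-1\}$ for these colors. There are now $C=O(B^2)$ colors and $r=CH/q$ blocks, with $rq=O(m/B)$. Number the colors and blocks from~$0$, so that block $\be$ has color $\be\bmod C$. The question is whether the linear equations \eqref{eq:digits} have a solution in which each block $\be$ is an ordering of $D_{\be\bmod C}$.

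\smallskip\noindent\emph{Step 5: a single coherent ordering.}
Add $r$ further blocks, with equations saying that block $\be+r$ is a copy of block~$\be$. Let $K=2^{O(B^2)}$ be an integer larger than all elements of all~$D_c$. Shift the unknowns of block $\be$ by $K\be$, and rewrite the equations accordingly. Put
$$
V_\be=D_{\be\bmod C}+K\be\quad(\be\ge0),\qquad V=V_0\cup\ldots\cup V_{2r-1}.
$$
Add equations saying that the unknowns of block $\be$ have the same sum as~$V_\be$. Each element of $V_\be$ is smaller than each element of $V_{\be+1}$. So, by induction on~$\be$, an ordering of $V$ satisfies these last equations if and only if each block $\be$ is an ordering of~$V_\be$.

List the unknowns block by block. In a solution, inversions occur only inside blocks, and blocks $\be$ and $\be+r$ have equally many. So every solution has an even number of inversions.

\smallskip\noindent\emph{Step 6: the addition chain.}
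Let $a$ be the least multiple of $C$ with $a\ge\sqrt{r/q}$. Put
$$
S'=V_0\cup\ldots\cup V_{a-1},\qquad S''=\{Kaj\,:\,0\le j\le 2r/a\}.
$$
Since $C$ divides $a$, we have $V\subseteq S'+S''$. Also $|S'|\le\sqrt{rq}+Cq$ and $|S''|\le2\sqrt{rq}+1$.

Using binary expansions, build an addition chain of size $O(CqB^2)=O(m^{1/4}B^4)$ which contains $K$ and all the sets~$D_c$. Adjoin $2K,3K,\ldots,aK$, then $S'$, and then~$S''$. The result is an addition chain $S$ with $V\subseteq S+S$ and $|S|=O(\sqrt{m/B})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hard}, part {\rm (c)}]
Apply Lemma~\ref{l:order} to each problem given by Lemma~\ref{l:compress}. Since $p^{O(p)}=2^{O(\sqrt{m\log m})}$, the total time is $2^{O(m/\log m)}$.
\end{proof}

\section{Final remarks}\label{s:final}

\subsection{}
The upper bounds and the reductions do not meet everywhere. When $t/d^2$ is unbounded but $t$ is polynomial in~$d$, part~(a) of Theorem~\ref{t:hard} embeds only about $d$ clauses, and part~(c) does not apply, since it needs exponentially large parts. In particular, we do not know whether time $2^{O(d)}n^{O(1)}$ is possible.

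In the parameters of Corollary~\ref{c:lM}, our reductions match the exponent for bounded $M\ge2$ and for unrestricted~$M$. They do not settle $M=1$ or the intermediate values. Nor do we prove a converse to Theorem~\ref{t:hard}: we do not know whether a faster algorithm for counting satisfying assignments would give a faster algorithm for Kronecker coefficients.

\subsection{}
Formula \eqref{eq:row} is classical in substance, and the same expansion underlies the Reduction Lemma of~\cite{PP}. The use of Cauchy--Binet in Lemma~\ref{l:det} follows Gessel's identity~\cite{Ges}. The points of $\mathcal N$ are the usual interpolation nodes for shifted Schur functions~\cite{OO}.

Differences of alphabets were applied to Kronecker coefficients by Rosas~\cite{Ros}, and Giambelli's formula by Campbell~\cite{Cam}. For bounded Durfee size, the coefficients themselves are polynomially bounded~\cite{Reg,PP2}. Lemma~\ref{l:large} is an algorithmic counterpart of these bounds.

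\subsection{}
Packing problems were encoded in character values in~\cite{PP,IPP}. Liu and Meng~\cite{LM} isolate products of power sums in contingency table counts by replication modulo a prime, and they report independent work of Panova. These papers concern hardness up to polynomial blow-up. The point of Section~\ref{s:hook} is to use only $O(m^2)$ boxes below the first row of~$\nu$.

Grouping $\log m$ Boolean unknowns into one object is a familiar way to obtain an exponent $\ell\log\ell$. Knop, Pilipczuk and Wrochna~\cite{KPW} obtain such an exponent for integer programs with $\ell$ equations. There the formula can be written into the constraint matrix, whereas here it has to fit into the parts of three partitions. The Chinese remainder encoding in Step~3 of Lemma~\ref{l:compress} is modeled on the dimension reduction for inner products in~\cite{Chen}.

\end{document}
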